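\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}

\begin{document}

\title[Filtered deformations of preprojective algebras]{Filtered deformations of preprojective algebras of generalized Dynkin type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
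Over an algebraically closed field of any characteristic, we classify the algebras whose associated graded algebra for the radical filtration is a preprojective algebra of generalized Dynkin type. In Dynkin type they are exactly the stable Auslander algebras of rational double points, and each arises from a unique singularity. As an application, we complete the classification of the deformed preprojective algebras of Bia\l kowski, Erdmann and Skowro\'nski.
\end{abstract}

\maketitle

\section*{Introduction and the main results}

We work over an algebraically closed field $K$ of characteristic $p\geq 0$. Unless the context says otherwise, algebras are finite-dimensional, basic and indecomposable, and modules are right modules. For an algebra $A$ we put $\gr A=\bigoplus_k\rad^kA/\rad^{k+1}A$ and $\HH_0(A)=A/[A,A]$, where $[A,A]$ is the linear span of the commutators.

Each generalized Dynkin graph $\Delta$, that is, each of $\bA_n$, $\bD_n$, $\bE_6$, $\bE_7$, $\bE_8$, $\bL_n$, has a self-injective preprojective algebra $P(\Delta)$. Bia\l kowski, Erdmann and Skowro\'nski \cite{BES1} introduced the deformed preprojective algebras $P^f(\Delta)$ in their study of periodic algebras. We use the corrected definition, in which $f$ must be admissible (see \cite{ESk,B1} and Section~\ref{sec:pre}). These algebras were classified in type $\bL_n$ in \cite{BES2}, and shown to be isomorphic to $P(\Delta)$ in type $\bE_6$ in \cite{B2}.

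In \cite{B1} Bia\l kowski determined the self-injective algebras $A\not\cong P(\Delta)$ with $A/\soc A\cong P(\Delta)/\soc P(\Delta)$. There is one such algebra, denoted $P^*(\Delta)$, if $p=2$ and $\Delta$ is $\bD_{2k}$, $\bE_7$, $\bE_8$ or $\bL_n$ with $n\geq2$, and there is none otherwise. Later he proved by computer that $P^f(\Delta)\cong P(\Delta)$ in types $\bE_7$ and $\bE_8$ when $p\neq2$, and announced the same for $\bD_n$ \cite{B3}. The full classification in types $\bD_n$, $\bE_7$, $\bE_8$ is left open in both \cite{B1} and \cite{B3}.

We solve a wider problem. Call $A$ a \emph{filtered deformation} of $P(\Delta)$ if $\gr A\cong P(\Delta)$ as graded algebras. Its \emph{level} is
\[
 \sup\{m : A/\rad^mA\cong P(\Delta)/\rad^mP(\Delta)\}.
\]
Thus $P(\Delta)$ has level $\infty$, and the algebras $P^*(\Delta)$ are those in which only the last radical layer is deformed. Define a finite set $N(\Delta)$ by the following table. In all cases not shown, $N(\Delta)$ is empty.
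\[
\begin{array}{c|c|c|c}
 \Delta & p=2 & p=3 & p=5\\ \hline
 \bD_n & 4k\quad (1\leq k<\lfloor n/2\rfloor) & & \\
 \bE_6 & 4 & 6 & \\
 \bE_7 & 4,\ 8,\ 16 & 6 & \\
 \bE_8 & 4,\ 8,\ 16,\ 28 & 6,\ 18 & 10\\
 \bL_n & 2k+1\quad (1\leq k<n) & &
\end{array}
\]
In types $\bD_n$ and $\bE_n$ the preprojective relation at the branch vertex reads $x+y+z=0$, where $x,y,z$ are the cycles of length two into the three arms, in order of increasing arm length. In type $\bL_n$ let $\varepsilon$ be the loop. We consider the following paths $w_m$ of length $m$:
\begin{gather*}
 w_{4k}=(xy)^k,\qquad w_6=xy^2,\qquad w_{18}=(xy^2)^3,\\
 w_{10}=xyxy^2,\qquad w_{2k+1}=\varepsilon^{2k+1}.
\end{gather*}
For $m\in N(\Delta)$, let $P^{(m)}(\Delta)$ be obtained from $P(\Delta)$ by adding $w_m$ to the relation at the branch vertex (or at the loop), all paths of length equal to the Loewy length of $P(\Delta)$ being kept zero. Put $P^{(\infty)}(\Delta)=P(\Delta)$. Our first theorem extends the classification in \cite{B1} from the last radical layer to all layers.

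\begin{mthm}\label{thm1}
Let $\Delta$ be a generalized Dynkin graph. For each $m\in N(\Delta)\cup\{\infty\}$, the algebra $P^{(m)}(\Delta)$ is a filtered deformation of $P(\Delta)$ of level $m$. Every filtered deformation of $P(\Delta)$ is isomorphic to exactly one of these algebras.
\end{mthm}

The paper \cite{B1} also asks how deformed preprojective algebras are related to stable Auslander algebras of hypersurfaces of finite Cohen--Macaulay type, and asks for presentations of the latter. For surfaces, both questions are answered by Theorem~\ref{thm1} and the next two results. Rational double points are regarded as complete local $K$-algebras.

\begin{mthm}\label{thm2}
Let $\Delta$ be a Dynkin graph. Taking the stable Auslander algebra of the category of maximal Cohen--Macaulay modules gives a bijection from the isomorphism classes of rational double points of type $\Delta$ over $K$ to the isomorphism classes of filtered deformations of $P(\Delta)$.
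\end{mthm}

\begin{mthm}\label{thm3}
If $p\neq2$, then every deformed preprojective algebra $P^f(\Delta)$ is isomorphic to $P(\Delta)$. If $p=2$, then those not isomorphic to $P(\Delta)$ are, up to isomorphism and without repetition,
\begin{gather*}
 P^{(4k)}(\bD_n)\quad(1\leq k<\lfloor n/2\rfloor),\qquad
 P^{(16)}(\bE_7),\qquad P^{(28)}(\bE_8),\\
 P^{(2k+1)}(\bL_n)\quad(1\leq k<n).
\end{gather*}
\end{mthm}

Comparing Theorems \ref{thm1} and \ref{thm3}, one finds eleven filtered deformations of type $\bE_n$, in characteristics $2$, $3$ and $5$, that are not of the form $P^f(\Delta)$. They have to be added to the list in the homological characterization given in \cite{BES1}; see Corollary~\ref{cor:hom}.

The last theorem concerns derived equivalence and symmetry.

\begin{mthm}\label{thm4}
Let $\Delta$ be a Dynkin graph with $n$ vertices, and let $m\in N(\Delta)\cup\{\infty\}$.
\begin{enumerate}[(i)]
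\item We have $\dim\HH_0(P^{(m)}(\Delta))=n+|\{k\in N(\Delta):k<m\}|$. Hence derived equivalent filtered deformations of $P(\Delta)$ are isomorphic.
\item If $m<\infty$, then $P^{(m)}(\Delta)$ is not symmetric.
\end{enumerate}
\end{mthm}

Several earlier results are close to these. Takashima \cite{Ta} proved that a rational double point is determined by its singularity category as a triangulated category, and that this category is standard exactly in the weighted homogeneous case. This is close to the injectivity in Theorem~\ref{thm2}, which we prove by another method. Our main contributions there are the surjectivity and the presentations.

Kaplan \cite{Ka} showed that the multiplicative and additive preprojective algebras of a Dynkin quiver differ exactly in bad characteristic. From his paper we take the idea of using $\HH_0$, as computed by Schedler \cite{Sch}, to distinguish algebras and to exclude symmetry. For non-Dynkin quivers, $\HH_0$ and deformations of the preprojective relation were already linked in \cite{CBEG}. Rigidity in good characteristic is known for the corresponding dg and zigzag algebras by work of Etg\"u--Lekili, Lekili--Ueda and Liu--Wang; see \cite{LiW}. Theorem~\ref{thm4}(ii) for the algebras $P^*(\Delta)$ is in \cite{B1}, and the derived inequivalence in type $\bD_4$ is due to Al-Kadi \cite{AK}. In type $\bL_n$ we only reduce the problem to \cite{BES2} and compute the levels.

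Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:L} treats type $\bL_n$. In Section~\ref{sec:levels} we show that the listed algebras of Dynkin type are distinct. The main step is Section~\ref{sec:rdp}, where we construct a rational double point from an arbitrary higher order perturbation of the preprojective relations. Our list has the same length as Artin's list of these singularities, so it must be complete. Section~\ref{sec:adm} deals with admissibility, and Section~\ref{sec:comm} with commutators. The theorems are deduced in Section~\ref{sec:last}. For background we refer to \cite{SY} on self-injective algebras and to \cite{LW} on Cohen--Macaulay modules.

\section{Preprojective algebras and their deformations}\label{sec:pre}

We follow the labelling of \cite{B1} and compose paths from left to right. The quiver $Q=Q_\Delta$ has vertices $0,\dots,n-1$. In types $\bA_n$ and $\bL_n$ it has arrows $a_i\colon i\to i+1$ for $0\leq i\leq n-2$. The same holds in types $\bD_n$ and $\bE_n$, except that $a_0$ goes from $0$ to $2$ and from $0$ to $3$, respectively. Each $a_i$ has a reverse arrow $\bar a_i$, and $\bar{\bar a}=a$. In type $\bL_n$ there is also a loop $\varepsilon=\bar\varepsilon$ at $0$.

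The \emph{exceptional vertex} $c$ is $0,0,2,3$ in types $\bA_n,\bL_n,\bD_n,\bE_n$, respectively. In the last two types we put
\[
 x=\bar a_0a_0,\qquad y=\bar a_{c-1}a_{c-1},\qquad z=a_c\bar a_c .
\]
Let $\rho_v=\sum a\bar a$, the sum being over the arrows starting at $v$. Then $P=P(\Delta)$ is the quotient of $KQ$ by all the $\rho_v$, graded by path length.

We use the following standard facts (see \cite{BES1,BBK,MOV}). The algebra $P$ is self-injective. Its Loewy length $\ell$ is $n$, $2n-3$, $11$, $17$, $29$, $2n$ in types $\bA_n,\bD_n,\bE_6,\bE_7,\bE_8,\bL_n$, and $\soc P=P_{\ell-1}$. For $\Delta$ Dynkin, put $H_k=(\dim e_vP_ke_w)_{v,w}$. Then $H_0$ is the identity matrix, $H_1$ is the adjacency matrix, and
\begin{equation}\label{eq:rec}
 H_{k+1}=H_1H_k-H_{k-1}\qquad(1\leq k\leq\ell-2).
\end{equation}
The algebra $R=R(\Delta)=e_cPe_c$ is given by
\begin{align*}
 R(\bA_n)&=K,& R(\bD_n)&=K\langle x,y\rangle/(x^2,y^2,(x+y)^{r}),\\
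 R(\bL_n)&=K[\varepsilon]/(\varepsilon^{2n}),& R(\bE_n)&=K\langle x,y\rangle/(x^2,y^3,(x+y)^{r}),
\end{align*}
where $r=n-2$ in type $\bD_n$ and $r=n-3$ in type $\bE_n$.

In type $\bE_n$, an element $f\in\rad^2R$ is \emph{admissible} if $(x+y+f)^r=0$ in $R$. In the other types all $f\in\rad^2R$ are admissible. For admissible $f$, the bound quiver algebra $P^f(\Delta)$ has the relations $\rho_v$ for $v\neq c$, together with
\begin{align*}
 &\rho_c+f(x,y),\quad (x+y)^r&&\text{in types $\bD_n$ and $\bE_n$},\\
 &\rho_c+\varepsilon f(\varepsilon),\quad\varepsilon^{2n}&&\text{in type $\bL_n$}.
\end{align*}
Moreover $P^f(\bA_n)=P(\bA_n)$. The algebra $P^{(m)}(\Delta)$ has the relations $\rho_v$ for $v\neq c$, the relation $\rho_c+w_m$, and all paths of length $\ell$.

Let $\widehat{KQ}$ be the complete path algebra and $J$ its arrow ideal. For a family $g=(g_v)$ with $g_v\in e_vJ^3e_v$, let $A_g$ be the quotient of $\widehat{KQ}$ by the closed ideal generated by the elements $\rho_v+g_v$.

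\begin{lem}\label{lem:Ag}
\begin{enumerate}[(i)]
\item The algebra $\gr A_g$ is a quotient of $P$. In particular $\rad^\ell A_g=0$, and $A_g$ is a filtered deformation if and only if $\dim A_g=\dim P$.
\item Every filtered deformation $A$ of $P$ is isomorphic to some $A_g$. It is self-injective, and $\soc A=\rad^{\ell-1}A$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The initial forms of the relations are the $\rho_v$. So the defining ideal $I$ satisfies $J^\ell\subseteq I+J^k$ for all $k$, and $J^\ell\subseteq I$ because $I$ is closed. The assertions follow.

(ii) Lifting the vertices and arrows from $\gr A$ to $A$ gives a surjection $\widehat{KQ}\to A$ which sends $\rho_v$ into $e_v(\rad^3A)e_v$. Thus $A$ is a quotient of some $A_g$, and the dimensions agree by (i). The initial form of an element of $\soc A$ lies in $\soc P$, so $\soc A=\rad^{\ell-1}A$. Like $\soc P$, this module contains each simple module once. Hence $A$ embeds in $\Hom_K(A,K)$, and is therefore self-injective.
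\end{proof}

\begin{lem}\label{lem:arm}
\begin{enumerate}[(i)]
\item Let $v\neq c$, and let $b$ be the arrow from $v$ towards $c$. In $P$, every closed path of positive length at $v$ lies in $bP$.
\item The space $\HH_0(P)_{>0}$ is spanned by the image of $\rad R$.
\item If $A$ is a quotient of $KQ$ in which $\rho_v=0$ for all $v\neq c$, then $(a\bar a)^k\in[A,A]$ for all arrows $a\neq\varepsilon$ and all $k\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
A closed path at $v$ which does not begin with $b$ begins with $b_1\cdots b_j\bar b_j$, where the $b_i$ point away from $c$. The relations turn this subpath into $\pm b\bar b\,b_1\cdots b_{j-1}$, which proves (i). Modulo commutators, a closed path $bu$ equals $ub$, which is based nearer to $c$. This gives (ii).

For (iii), note that $(a\bar a)^k\equiv(\bar aa)^k$ modulo $[A,A]$. So we may assume that $a$ points away from $c$. Then $\bar aa$ is either $0$ or $-a'\bar a'$, where $a'$ is the next arrow of the arm, and we conclude by induction.
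\end{proof}

We will also use the well-known fact that, for $p>0$, the map $u\mapsto u^p$ induces an additive map on $\HH_0(A)$. In particular $[A,A]$ is closed under $p$th powers.

\section{Filtered deformations of type $\bL_n$}\label{sec:L}

Here we settle the case of a graph with a loop.

\begin{prop}\label{prop:L}
Theorems \ref{thm1} and \ref{thm3} hold for $\Delta=\bL_n$.
\end{prop}

By \cite{BES1}, each $P^f(\bL_n)$ has the same dimension as $P(\bL_n)$, so it is a filtered deformation. By \cite[Theorem~2]{BES2}, it is isomorphic to $P(\bL_n)$ if $p\neq2$. If $p=2$, it is isomorphic to $P(\bL_n)$ or to the algebra given by $f=\varepsilon^{2k}$ for some $1\leq k<n$, and that algebra is $P^{(2k+1)}(\bL_n)$. The proposition is therefore a consequence of the next two lemmas.

\begin{lem}
Every filtered deformation $A$ of $P(\bL_n)$ is isomorphic to some $P^f(\bL_n)$.
\end{lem}

\begin{proof}
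Lift the vertices and arrows to $A$. Lemma~\ref{lem:arm}(i), applied to each radical layer, gives $e_v(\rad^3A)e_v=\bar a_{v-1}(\rad^2A)e_v$ for $v\geq1$. For $v=n-1,\dots,1$ in turn, write $\rho_v=\bar a_{v-1}u$ with $u\in e_{v-1}(\rad^2A)e_v$, and replace $a_{v-1}$ by $a_{v-1}-u$. This makes $\rho_v$ zero and does not affect $\rho_w$ for $w>v$.

The algebra $e_0Ae_0$ has the basis $e_0,\varepsilon,\dots,\varepsilon^{2n-1}$, and $\varepsilon^{2n}=0$. So at the end $\rho_0=-\varepsilon f(\varepsilon)$ with $f\in\rad^2R$. Thus $A$ is a quotient of $P^f(\bL_n)$ of the same dimension.
\end{proof}

\begin{lem}
Let $p=2$ and $m\in N(\bL_n)$. Then $A=P^{(m)}(\bL_n)$ has level $m$.
\end{lem}

\begin{proof}
The level is clearly at least $m$. By Lemma~\ref{lem:arm}, the powers of $\varepsilon$ span $\HH_0(P)_{>0}$, and $\varepsilon^{2k}=(a_0\bar a_0)^k\in[P,P]$. Hence in $P$, and in $P/\rad^{m+1}P$, the square of every element of the radical is a sum of commutators. We show that this fails for $\varepsilon$ in $A/\rad^{m+1}A$.

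Define a linear form $\theta$ on $KQ$ by giving it the value $1$ on $\varepsilon^2$ and on all closed paths of length $m$, and the value $0$ on all other paths. It vanishes on commutators, on paths of length greater than $m$, on $\rho_0+\varepsilon^m$, and on $\rho_v$ for $v\neq0$.

Let $u$ be a closed path of positive length at $v$. Then $\theta(u\rho_v)=0$ unless $u$ has length $m-2$. In that case $v\neq n-1$, because a closed path of odd length at $n-1$ passes through $\varepsilon$ and has length at least $2n-1$. So $\rho_v$ has two terms and $\theta(u\rho_v)=2=0$. Therefore $\theta$ descends to $\HH_0(A/\rad^{m+1}A)$, and $\theta(\varepsilon^2)=1$.
\end{proof}

\section{Levels in Dynkin type}\label{sec:levels}

From here until the end of Section~\ref{sec:comm}, $\Delta$ is a Dynkin graph. This section establishes the following result.

\begin{prop}\label{prop:level}
Let $m\in N(\Delta)$ and $A=P^{(m)}(\Delta)$. Then $A/\rad^kA\cong P/\rad^kP$ if and only if $k\leq m$.
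\end{prop}

We rely on Schedler's computation of $\HH_0$ over $\mathbb Z$ \cite[Theorem~13.1.1]{Sch}. After tensoring with $K$ it reads as follows.

\begin{thm}\label{thm:sch}
For $k>0$, the space $\HH_0(P)_k$ is one-dimensional if $k\in N(\Delta)$, and zero otherwise.
\end{thm}

\begin{lem}\label{lem:w}
For $m\in N(\Delta)$, the class of $w_m$ spans $\HH_0(P)_m$, and so is non-zero.
\end{lem}

\begin{proof}
Put $\alpha=xy$ and $\beta=xy^2$. By Lemma~\ref{lem:arm}, $\HH_0(P)_m$ is spanned by words in $x,y$ involving both letters. Since $x^2=y^3=0$, it is spanned by words in $\alpha,\beta$, taken up to rotation. This settles type $\bD_n$, where $\beta=0$. It also settles $m=4,6,8,10$, where there is only one such word.

In types $\bE_7$ and $\bE_8$ we have $x(x+y)^5x=0$ and $x(x+y)^6x=0$. Expanding these gives
\[
 (\alpha^3+\beta^2)u=0,\qquad(\alpha^2\beta+\alpha\beta\alpha+\beta\alpha^2)u=0
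\]
for $u=x$, and hence for every non-empty word $u$ in $\alpha,\beta$. For $m=16$ the words are $\alpha^4$ and $\beta^2\alpha=-\alpha^4$. For $m=18$ they are $\beta^3$ and $\alpha^3\beta=-\beta^3$. For $m=28$ we have $p=2$, and there are four words besides $\alpha^7$. Modulo commutators they satisfy
\begin{gather*}
 \beta^2\alpha^4=\alpha^7,\qquad\beta^4\alpha=\alpha^7,\qquad
 \alpha^3\beta\alpha\beta=\beta^3\alpha\beta\equiv\alpha^7,\\
 \alpha^2\beta\alpha^2\beta=\alpha\beta\alpha^3\beta+\beta\alpha^4\beta\equiv2\alpha^7=0.\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:level}]
For $k\leq m$ the two quotients have the same presentation. It remains to distinguish them for $k=m+1$.

Let $U$ be the graded vector space obtained from $KQ$ by factoring out the commutators, the paths of length greater than $m$, and all $u\rho_v$ with $u$ a path of positive length. For such $u$, the product $uw_m$ has length greater than $m$. Hence
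\begin{align*}
 \HH_0(P/\rad^{m+1}P)&=U/\operatorname{span}\{\rho_c,\ \rho_v\ (v\neq c)\},\\
 \HH_0(A/\rad^{m+1}A)&=U/\operatorname{span}\{\rho_c+w_m,\ \rho_v\ (v\neq c)\}.
\end{align*}
The space $U_2$ has a basis indexed by the edges of $\Delta$, and $\rho_v$ is the sum of the edges at $v$. Since $\Delta$ is a tree, the $\rho_v$ with $v\neq c$ already span $U_2$. So the first space is $U/U_2$ and the second is $U/(U_2+Kw_m)$. By Lemma~\ref{lem:w} their dimensions differ by one.
\end{proof}

\section{Deformations and rational double points}\label{sec:rdp}

We now come to the central result of the paper.

\begin{prop}\label{prop:rdp}
For every family $g$, the algebra $A_g$ is isomorphic to the stable Auslander algebra of a rational double point of type $\Delta$. Moreover, $A_g$ is a filtered deformation of $P$.
\end{prop}

We abbreviate maximal Cohen--Macaulay to MCM. The following facts hold in every characteristic.
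\begin{enumerate}
\item[(R1)] There are exactly $|N(\Delta)|+1$ isomorphism classes of rational double points of type $\Delta$ \cite[Section~3]{Ar}. Explicitly, for $p=2$ the numbers are $\lfloor n/2\rfloor,2,4,5$ in types $\bD_n,\bE_6,\bE_7,\bE_8$. For $p=3$ they are $2,2,3$ in types $\bE_6,\bE_7,\bE_8$. For $p=5$ there are two in type $\bE_8$. In all other cases there is one.
\item[(R2)] The non-free indecomposable MCM modules $M_v$ over a rational double point of type $\Delta$ are indexed by the vertices of $\Delta$. The almost split triangles in the stable category are $M_v\to E_v\to M_v\to M_v[1]$, where $E_v$ is the direct sum of the $M_w$ over the neighbours $w$ of $v$ \cite{AR}.
\item[(R3)] A non-regular complete local Gorenstein $K$-algebra of dimension two, with residue field $K$ and with finitely many indecomposable MCM modules, is a rational double point. Indeed, it is a hypersurface by \cite{He}, and \cite[Theorem~1.4]{GK} applies; see also \cite[Chapter~9]{LW}.
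\end{enumerate}

Let $\tilde Q\supset Q$ be the double quiver of the extended Dynkin graph. Let $\omega$ be the extending vertex, put $e=e_\omega$, and let $\delta$ be the minimal positive imaginary root, so that $\delta_\omega=1$. Choose signs $s_v$ for the vertices of $\Delta$, opposite at adjacent vertices. Choose signs $\sigma(a)$ for the arrows of $\tilde Q$ such that $\sigma(\bar a)=-\sigma(a)$, and $\sigma(a)=s_v$ whenever $a$ is an arrow of $Q$ starting at $v$. Put
\[
 \tilde\rho_v=\sum_{a\colon v\to w}\sigma(a)a\bar a,\qquad
 \Lambda=K\tilde Q/(\tilde\rho_v: v\in\tilde Q),\qquad Z=e\Lambda e.
\]
Then $\Lambda$ is the preprojective algebra of extended Dynkin type, and $\Lambda/\Lambda e\Lambda=P$. We write $K_v$ for the one-dimensional module at $v$.

Let $V$ be the affine space of families of $\delta_v\times\delta_w$ matrices $X_a$, one for each arrow $a\colon v\to w$ of $\tilde Q$. Its points are left $K\tilde Q$-modules of dimension vector $\delta$, and the orbits of $G=\prod_v\mathrm{GL}_{\delta_v}(K)$ are their isomorphism classes. Let $O_0$ be the quotient of $K[V]$ by the entries of all the matrices $\tilde\rho_v(X)$. We need four known results.
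\begin{enumerate}
\item[(E1)] The ring $\Lambda$ is prime and Noetherian (\cite{BGL}, \cite[Theorem~0.8]{CB1}).
\item[(E2)] Over any field, the complexes
\[
 0\to e_v\Lambda\to\bigoplus_{a\colon v\to w}e_w\Lambda\to e_v\Lambda\to K_v\to0
\]
defined by the relations are exact, and so are their analogues for left modules (see \cite{BBK,EE}).
\item[(E3)] Over $\mathbb C$, the graded algebra $Z$ is the ring of invariants of the corresponding finite subgroup of $\mathrm{SL}_2(\mathbb C)$ \cite{CBH}.
\item[(E4)] The ring $O_0$ is a domain of dimension $1+\sum_v\delta_v^2$, and the simple modules form a dense open subset of the corresponding variety. This is \cite[Theorem~1.2]{CB2} for the weight $0$ and the root $\delta$.
\end{enumerate}

By (E2), the graded dimensions of the spaces $e_v\Lambda e_w$ do not depend on the field. So the version of $\Lambda$ over $\mathbb Z$ is torsion-free. By (E3), the algebra $Z$ is therefore commutative over every $K$, with the same Hilbert series as over $\mathbb C$. It then follows from (E1) that $Z$ is a finitely generated domain of dimension two, that $\Lambda e$ is a finitely generated torsion-free $Z$-module, and that $\Lambda e$ is a faithful left $\Lambda$-module.

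The first lemma adapts a familiar argument; compare \cite{Au} and \cite[Section~2]{AIR}. We write $J$ also for the arrow ideal of the complete path algebra of $\tilde Q$, and for its images.

\begin{lem}\label{lem:B}
Let $B$ be the quotient of the complete path algebra of $\tilde Q$ by the closed ideal generated by elements $\tilde\rho_v+h_v$, where $h_v\in e_vJ^3e_v$ for each vertex $v$ of $\tilde Q$. Assume that the natural surjection $\Lambda\to\gr B$ is bijective and that $S=eBe$ is commutative. Then $S$ is a rational double point of type $\Delta$, and $B=\End_S(Be)$. The ideal $BeB$ contains $J^\ell$, and $B/BeB$ is the stable Auslander algebra of $S$.
\end{lem}

\begin{proof}
Since $B$ is complete, generators lift from associated graded objects. Thus $B$ is Noetherian with radical $J$, the ring $(S,\mathfrak m)$ is a complete Noetherian local domain of dimension two, and $M=Be$ is a finitely generated torsion-free $S$-module. Let $u_i\in M$ lift homogeneous generators $\bar u_i$ of $\Lambda e$ over $Z$. We have $\Lambda_{\geq\ell}\subseteq\Lambda e\Lambda=\sum\bar u_i\Lambda$, so successive approximation gives $J^\ell\subseteq\sum u_iB=BeB$.

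Write $\tilde\rho_v+h_v=\sum_{a\colon v\to w}ab_a$, where $b_a\equiv\sigma(a)\bar a$ modulo $J^2$. Left multiplication by the $b_a$ and by the $a$ defines a complex
\[
 0\to e_vB\to\bigoplus_{a\colon v\to w}e_wB\to e_vB\to K_v\to0 .
\]
Its associated graded complex is exact by (E2), so it is exact. In the same way, applying $\Hom_B(-,B)$ to this resolution gives a projective resolution of the simple left module at $v$. Hence $B$ has global dimension two, and
\begin{equation}\label{eq:ext}
 \Ext^i_B(K_v,B)=0\quad(i\neq2),\qquad
 \Ext^2_B(K_v,eB)\cong\begin{cases}K&v=\omega,\\0&v\neq\omega.\end{cases}
\end{equation}

The kernel and cokernel of the multiplication map $Be\otimes_SeB\to B$ are finitely generated right modules annihilated by $e$. They therefore have finite length. By \eqref{eq:ext}, the induced map
\[
 B=\Hom_B(B,B)\to\Hom_B(Be\otimes_SeB,B)=\End_S(M)
\]
is bijective. In particular $B$ is a module-finite, torsion-free $S$-algebra.

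Next we show that $S$ is Gorenstein and that $M$ is MCM. Take $0\neq t_1\in\mathfrak m$. By \eqref{eq:ext}, $B/t_1B$ has no simple $B$-submodule. Its socle over $S$ is a $B$-submodule of finite length, so this socle is zero. Hence there is a $B$-regular sequence $t_1,t_2$ in $\mathfrak m$. Thus $B$ and its direct summands $M$ and $S$ are MCM.

Put $\bar B=B/(t_1,t_2)B$. Rees's lemma gives $\Ext^i_{\bar B}(K_v,e\bar B)\cong\Ext_B^{i+2}(K_v,eB)$. By \eqref{eq:ext}, $e\bar B$ is an injective $\bar B$-module with socle $K_\omega$, that is, $e\bar B\cong\Hom_K(\bar Be,K)$. Multiplying by $e$ shows that $e\bar Be=S/(t_1,t_2)$ is self-injective. So $S$ is Gorenstein.

Every MCM module $Y$ is now the kernel of a map between free $S$-modules of finite rank. Since $\Hom_S(M,S)=eB$, the $B$-module $\Hom_S(M,Y)$ is the kernel of a map between projective modules. It is projective because $B$ has global dimension two. Hence $Y=\Hom_S(M,Y)e$ is a direct summand of a sum of copies of $M$. So the pairwise non-isomorphic modules $e_vM$ are all the indecomposable MCM modules, and only $eM$ is free. By (R3), $S$ is a rational double point.

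The ideal $BeB$ consists of the endomorphisms of $M$ which factor through a free module, so $B/BeB$ is the stable Auslander algebra. Its quiver is $Q$, so $S$ has type $\Delta$ by (R2).
\end{proof}

Put $D=\sum_v\delta_v$. Sending each arrow $a$ to the block $X_a$ defines a homomorphism of graded algebras $\pi_0\colon\Lambda\to\Mat_D(O_0)$. Since $\delta_\omega=1$, it restricts to a map $Z\to O_0^G$. The next lemma is known in characteristic zero from \cite{CBH}. We give a proof which does not need $G$ to be linearly reductive.

\begin{lem}\label{lem:inv}
The map $\pi_0$ is injective, and $\pi_0(Z)=O_0^G$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:B} with $h=0$ shows that the completion of the graded domain $Z$ is normal. Hence $Z$ is normal. Multiplying (E2) by $e$, we see that the vector of ranks of the $Z$-modules $e_v\Lambda e$ is annihilated by the extended Cartan matrix. Its entry at $\omega$ is $1$, so it equals $\delta$.

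Let $\mathfrak q$ be a prime of height one in $Z$. As $Z_{\mathfrak q}$ is a discrete valuation ring, there is $t\in Z\setminus\mathfrak q$ such that every $e_v\Lambda e[t^{-1}]$ is free of rank $\delta_v$ over $Z[t^{-1}]$. Choose bases. The matrices of left multiplication by the arrows define a homomorphism $\eta\colon O_0\to Z[t^{-1}]$, and $\eta\pi_0$ is the action of $\Lambda$ on $\Lambda e[t^{-1}]$. This action is faithful, so $\pi_0$ is injective. From now on we regard $Z$ as a subring of the domain $O_0$.

Let $\varphi\in O_0^G$. Let $W$ be a point of $\operatorname{Spec}O_0$ which is a simple module and satisfies $t(W)\neq0$. Let $\chi\colon Z[t^{-1}]\to K$ be evaluation at $W$. Since $W$ is generated by $eW$, it is a quotient of $\Lambda e\otimes_{Z,\chi}K$. This last module is the one given by the point $\chi\eta$. The two modules have the same dimension, so they are isomorphic. Therefore
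\[
 \varphi(W)=\chi(\eta(\varphi))=\eta(\varphi)(W).
\]
By (E4) such points $W$ are dense, so $\varphi=\eta(\varphi)\in Z[t^{-1}]$ in the fraction field of $O_0$. Thus $\varphi\in Z_{\mathfrak q}$ for every $\mathfrak q$ of height one, and normality gives $\varphi\in Z$.
\end{proof}

We can now choose the relation at the extending vertex so that the corner ring is commutative.

\begin{lem}\label{lem:extend}
Given $g$, put $h_v=s_vg_v$ for $v\neq\omega$. There is $h_\omega\in eJ^3e$ such that the resulting algebra $B$ satisfies the hypotheses of Lemma~\ref{lem:B}. For this algebra, $B/BeB\cong A_g$.
\end{lem}

\begin{proof}
We have $\sum_v\operatorname{tr}\tilde\rho_v(X)=0$, and $\tilde\rho_\omega(X)$ is a $1\times1$ matrix. Hence the ideal defining $O_0$ is generated by the entries of the $\tilde\rho_v(X)$ with $v\neq\omega$. There are $\sum\delta_v^2-1$ of these entries, and $\dim V=2\sum\delta_v^2$. By (E4) they form a regular sequence.

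Let $(O,\mathfrak n)$ be the quotient of the completion of $K[V]$ at the origin by the entries of the matrices $(\tilde\rho_v+h_v)(X)$ with $v\neq\omega$. The initial forms of these entries are a regular sequence, so they generate the ideal of all initial forms (see \cite{VV}). Thus $\gr O=O_0$. The group $G$ acts on $O$. The blocks $X_a$ define a continuous homomorphism $\pi$ from the complete path algebra of $\tilde Q$ to $\Mat_D(O)$.

We claim that
\[
 \pi(eJ^ke)=O^G\cap\mathfrak n^k\qquad\text{for all }k.
\]
The inclusion from left to right is clear. If $\varphi\in O^G\cap\mathfrak n^k$, then its class in $\mathfrak n^k/\mathfrak n^{k+1}$ is an invariant of $O_0$. By Lemma~\ref{lem:inv}, there is a linear combination $u$ of closed paths of length $k$ at $\omega$ with $\varphi-\pi(u)\in O^G\cap\mathfrak n^{k+1}$. Iterating and summing proves the claim.

The quadratic form $\tilde\rho_\omega(X)$ vanishes in $O_0$, so $\pi(\tilde\rho_\omega)\in O^G\cap\mathfrak n^3$. By the claim we may choose $h_\omega\in eJ^3e$ with $\pi(\tilde\rho_\omega+h_\omega)=0$. Then $\pi$ factors through $B$, and the composite
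\[
 \Lambda\twoheadrightarrow\gr B\to\Mat_D(\gr O)=\Mat_D(O_0)
\]
is the injective map $\pi_0$. Hence $\gr B=\Lambda$, and $B$ embeds in $\Mat_D(O)$. In particular $eBe$ embeds in $O$ and is commutative.

Finally, $BeB$ is closed because it contains $J^\ell$, and factoring out $e$ leaves the relations $s_v(\rho_v+g_v)$. So $B/BeB\cong A_g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rdp}]
The first assertion follows from Lemmas \ref{lem:B} and \ref{lem:extend}.

For the second, let $A$ be the stable Auslander algebra of any rational double point of type $\Delta$, and put $T=\bigoplus_vM_v$. Apply $\underline{\Hom}(T,-)$ to the triangles in (R2). The map $\underline{\Hom}(T,E_v)\to\underline{\Hom}(T,M_v)$ has a one-dimensional cokernel. So does the corresponding map for $E_v[-1]\to M_v[-1]$, because $T[1]\cong T$. We obtain exact sequences
\begin{equation}\label{eq:four}
 0\to K'_v\to e_vA\to\bigoplus_{a\colon v\to w\text{ in }Q}e_wA\to e_vA\to K_v\to0
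\end{equation}
with $\dim K_v'=1$. So the Cartan matrix of the graph $\Delta$ sends $(\dim e_vA)_v$ to $(2,\dots,2)$. This matrix is invertible over $\mathbb Q$, so $\dim A$ depends only on $\Delta$. In particular $\dim A_g=\dim A_0=\dim P$, and Lemma~\ref{lem:Ag}(i) applies.
\end{proof}

\section{Admissible deformations}\label{sec:adm}

In this section $\Delta$ is $\bD_n$ or $\bE_n$, and $R$ is graded with $x$ and $y$ in degree one. Put $d_6=\infty$, $d_7=5$ and $d_8=10$. We show that in type $\bE_n$ admissibility forces a high level.

\begin{prop}\label{prop:adm}
If $f\in R(\bE_n)$ is admissible, then $P^f(\bE_n)$ is a filtered deformation of level at least $2d_n$.
\end{prop}

We prepare the proof with two lemmas.

\begin{lem}\label{lem:Pf}
Let $\Delta$ be $\bD_n$ or $\bE_n$, and let $f$ be admissible. Then $P^f(\Delta)=A_g$, where $g_c=f(x,y)$ and $g_v=0$ for $v\neq c$. The elements $x,y$ identify $e_cA_ge_c$ with $R$.
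\end{lem}

\begin{proof}
Represent $f$ by a polynomial without terms of degree less than two. Let $R'$ be the complete algebra obtained from the presentation of $R$ by replacing $(x+y)^r$ with $(x+y+f)^r$. Taking initial forms shows that $\dim R'\leq\dim R$.

We have $(x+y+f)^r=0$ in $R$. In type $\bE_n$ this is admissibility, and in type $\bD_n$ it holds because $R_{>r}=0$. So $R'$ maps onto $R$.

The relations along the arms give $z^r=0$ in $A_g$, as well as the required nilpotency of $x$ and $y$. Moreover $z=-(x+y+f)$ in $A_g$, and $\gr(e_cA_ge_c)=R$ by Proposition~\ref{prop:rdp}. So $R'$ also maps onto $e_cA_ge_c$. By dimension, both surjections are bijective. Hence $(x+y)^r=0$ in $A_g$, which means that $A_g=P^f(\Delta)$.
\end{proof}

Now let $\Delta=\bE_n$. In $R$ put $\zeta=-(x+y)$, and define
\[
 \Phi(u)=\sum_{i=0}^{r-1}\zeta^iu\,\zeta^{r-1-i}\qquad(u\in R).
\]

\begin{lem}\label{lem:ker}
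Let $2\leq d<d_n$, and let $u\in R_d$ satisfy $\Phi(u)=0$. Then $u=b\zeta-\zeta b+\lambda\zeta^d$ for some $b\in R_{d-1}$ and $\lambda\in K$.
\end{lem}

\begin{proof}
Write $[r]=1+t+\dots+t^{r-1}$. The recursion \eqref{eq:rec} gives the following data. The last column lists the lengths $k$ for which $e_{n-1}P_ke_{n-1}\neq0$.
\[
\begin{array}{c|c|l|l}
 n&r&\text{Hilbert series of }R&k\\ \hline
 6&3&[3]+t[3]^2&0,\ 6\\
 7&4&[4]+t[4]^2+t^5[4]&0,\ 8,\ 16\\
 8&5&[5]+(t+t^5)[5]^2+t^{10}[5]&0,\ 10,\ 18,\ 28
\end{array}
\]
Let $I=\{1\}$ for $n=6,7$, and let $I=\{1,5\}$ for $n=8$. We first find, for each $j\in I$, an element $u_j\in R_j$ with $\zeta^{r-1}u_j\zeta^{r-1}\neq0$.

Let $\gamma=\bar a_{n-2}\cdots\bar a_3$ and $\bar\gamma=a_3\cdots a_{n-2}$. These paths have length $r-1$. In $P$ we have $\zeta^{r-1}=\pm\bar\gamma\gamma$, and $\bar a_{n-2}\cdots\bar a_ia_i=0$ for $3\leq i\leq n-2$. The latter equalities and their duals have two consequences.

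First, every non-zero closed path of positive length at $n-1$ has the form $\gamma u'\bar\gamma$ with $u'\in R$. By the table, for each $j\in I$ there is $u_j\in R_j$ with $\gamma u_j\bar\gamma\neq0$.

Second, let $0\neq u'\in P_ke_{n-1}$ with $k+r-1\leq\ell-1$. Then $u'\gamma\neq0$. Otherwise, take the longest initial subpath $\gamma'$ of $\gamma$ with $u'\gamma'\neq0$. Every arrow annihilates $u'\gamma'$ on the right, so this is a socle element of degree less than $\ell-1$, which is impossible. The dual statement holds for left multiplication by $\bar\gamma$.

For $j\in I$ we have $2j+4(r-1)\leq\ell-1$. Hence $\bar\gamma\gamma u_j\bar\gamma\gamma\neq0$, as required.

Let $C=K[\zeta]\subseteq R$. The algebra $C\otimes_KC\cong K[s,t]/(s^r,t^r)$ is local and self-injective, with socle spanned by $s^{r-1}t^{r-1}$. The elements $\zeta^{r-1}u_j\zeta^{r-1}$ are linearly independent, so $F=\sum_{j\in I}Cu_jC$ is a free $C$-bimodule with basis $(u_j)$. Being injective, $F$ has a graded bimodule complement $F'$ in $R$. This complement contains $R_0$, and hence contains $C$. The table now shows that $F'_d=K\zeta^d$ for $d<d_n$.

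Write $u=u'+\lambda\zeta^d$ with $u'\in F_d$. Then $\Phi(u')=0$. In $K[s,t]/(s^r,t^r)$ the annihilator of $\sum_is^it^{r-1-i}$ is generated by $s-t$. Since $F$ is free, $u'=b\zeta-\zeta b$ for some $b\in F_{d-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adm}]
By Lemma~\ref{lem:Pf} and Proposition~\ref{prop:rdp}, $A=P^f(\bE_n)$ is a filtered deformation with $e_cAe_c=R$. We will change the elements of $A$ which represent the arrows of the third arm, by terms in $\rad^2A$. The elements $x,y$ stay fixed, and the relations $\rho_v=0$ for $v\neq c$ are preserved. In particular $z=a_3\bar a_3$ always satisfies $z^r=0$. We use two operations.

(a) For $b\in\rad R$, replace $a_3$ by $(1+b)^{-1}a_3$ and $\bar a_3$ by $\bar a_3(1+b)$. This does not change $\bar a_3a_3$, and it replaces $z$ by $(1+b)^{-1}z(1+b)$.

(b) Let $q$ be a polynomial with $q(0)=1$. Put $z_k=(-1)^{k-3}a_k\bar a_k$ for $3\leq k\leq n-2$, and $z_{n-1}=0$. Then $z_ka_k=a_kz_{k+1}$. Replace each $a_k$ with $k\geq3$ by $q(z_k)a_k=a_kq(z_{k+1})$. For $v\geq4$ this replaces $\rho_v$ by $\rho_vq(z_v)=0$, and it replaces $z$ by $q(z)z$.

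At the start $z=\zeta-f\equiv\zeta$ modulo $R_{\geq2}$. Suppose that $z\equiv\zeta+u$ modulo $R_{>d}$, where $u\in R_d$ and $2\leq d<d_n$. The component of degree $d+r-1$ of the equation $z^r=0$ is $\Phi(u)=0$. Take $b$ and $\lambda$ from Lemma~\ref{lem:ker}. Apply (b) with $q(t)=1-\lambda t^{d-1}$, and then apply (a). The new $z$ is congruent modulo $R_{>d}$ to
\[
 \zeta+u-\lambda\zeta^d+\zeta b-b\zeta=\zeta .
\]

After finitely many steps, $\rho_c=z-\zeta$ is zero if $n=6$, and lies in $R_{\geq d_n}\subseteq\rad^{2d_n}A$ if $n=7,8$. So for every integer $k\leq2d_n$, the algebra $A/\rad^kA$ is a quotient of $P/\rad^kP$. The two have the same dimension and are therefore isomorphic.
\end{proof}

\section{Commutators in the deformed algebras}\label{sec:comm}

Theorem~\ref{thm4} rests on the fact that a deformation of level $m$ kills all classes of $\HH_0(P)$ from degree $m$ on.

\begin{prop}\label{prop:comm}
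Let $m,k\in N(\Delta)$ with $m\leq k$, and let $A=P^{(m)}(\Delta)$. Then $[A,A]\cap\rad^kA$ contains an element whose image in $\HH_0(P)_k$ is non-zero.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:arm}(iii), all positive powers of $x$, $y$ and $z$ lie in $[A,A]$. In particular $w_m=-(x+y+z)\in[A,A]$. We use Lemma~\ref{lem:w} throughout.

In type $\bD_n$ we have $p=2$ and $k=m+4j$. We may assume that $j\geq1$. The element $(x+y)^{2j+1}=(xy)^jx+(yx)^jy$ lies in $[A,A]$, because $x^2=y^2=0$. Expand $z^{2j+1}=(x+y+w_m)^{2j+1}$. The terms containing $w_m$ at least twice lie in $\rad^{k+1}A$. So modulo $[A,A]+\rad^{k+1}A$ we get
\[
 0\equiv z^{2j+1}\equiv(2j+1)(x+y)^{2j}w_m=w_k .
\]
This proves the assertion in type $\bD_n$.

In type $\bE_n$, if $k=p^jm$, then $w_k=w_m^{p^j}\in[A,A]$. The only remaining case is $\Delta=\bE_8$, $p=2$, $k=28$ and $m\leq16$. Here we already know that $w_{16}\in[A,A]$, and we will multiply it by a central element.

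Write $A=B/BeB$ as in Lemma~\ref{lem:extend}. The binary icosahedral group has an invariant of degree $12$, so $Z_{12}\neq0$. Choose $t\in eBe$ with initial form of degree $12$. Since $B=\End_S(Be)$, there is a central element $t'\in B$ with $t'b=bt$ for all $b\in Be$. Each $t'e_v$ is non-zero. As $\Lambda e$ is faithful, we can choose $b\in e_vBe$ whose initial form is not annihilated by that of $t'e_v$. Comparing initial forms in $t'b=bt$ shows that the initial form of $t'e_v$ has degree $12$.

The vertex $1$ has distance $7$ from $\omega$, so $e_1\Lambda e\Lambda e_1$ vanishes in degree $12$. It follows that the image of $t'$ in $A$ lies in $\rad^{12}A$, and that its class $\bar t\in P_{12}$ is non-zero and central.

For $p=2$ the algebra $P(\bE_8)$ is symmetric (\cite[Theorem~4.8]{BBK}; see \cite[Section~6]{B1}). Let $\tau$ be a symmetrizing form. Replacing $\tau$ by its top component, we may assume that it is supported in degree $28$. Then $u\mapsto\tau(\bar tu)$ is a non-zero linear form on $\HH_0(P)_{16}$, so $\tau(\bar tw_{16})\neq0$. Since $t'$ is central, $t'w_{16}$ lies in $[A,A]$. It is the required element.
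\end{proof}

\section{Proofs of the main results}\label{sec:last}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By Proposition~\ref{prop:L} we may assume that $\Delta$ is Dynkin. Consider three sets of isomorphism classes:
\begin{itemize}
\item $\mathcal X$ consists of the $P^{(m)}(\Delta)$ with $m\in N(\Delta)\cup\{\infty\}$;
\item $\mathcal Y$ consists of the filtered deformations of $P$;
\item $\mathcal Z$ consists of the stable Auslander algebras of the rational double points of type $\Delta$.
\end{itemize}
By Lemma~\ref{lem:Ag}, every member of $\mathcal X$ or $\mathcal Y$ is represented by some $A_g$. So Proposition~\ref{prop:rdp} gives $\mathcal X\subseteq\mathcal Y\subseteq\mathcal Z$. By Proposition~\ref{prop:level}, $P^{(m)}(\Delta)$ has level $m$, and hence $|\mathcal X|=|N(\Delta)|+1$. By (R1), this is also the number of rational double points of type $\Delta$, and these map onto $\mathcal Z$. Therefore $\mathcal X=\mathcal Y=\mathcal Z$, and the map is bijective.
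\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Type $\bA_n$ is trivial, and type $\bL_n$ is covered by Proposition~\ref{prop:L}. In the other types, each $P^f(\Delta)$ is a filtered deformation by Lemma~\ref{lem:Pf} and Proposition~\ref{prop:rdp}, so Theorem~\ref{thm1} applies to it.

In type $\bD_n$ every $w_m$ is admissible, so all the algebras $P^{(m)}(\bD_n)$ occur. In types $\bE_6$, $\bE_7$, $\bE_8$, Proposition~\ref{prop:adm} shows that the level is at least $\infty$, $10$, $20$, respectively. The only finite levels left are $16$ for $\bE_7$ and $28$ for $\bE_8$, both with $p=2$. They do occur, since $w_{16}$ and $w_{28}$ lie in the socles of $R(\bE_7)$ and $R(\bE_8)$ and are therefore admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
For $m=\infty$ the formula in (i) is Theorem~\ref{thm:sch}. Let $m<\infty$ and $A=P^{(m)}(\Delta)$.

(i) Filter $\HH_0(A)$ by the images of the powers of the radical. The $k$th layer is a quotient of $\HH_0(P)_k$. By Theorem~\ref{thm:sch} and Proposition~\ref{prop:comm}, it is zero for $k\geq m$. Hence
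\[
 \HH_0(A)=\HH_0(A/\rad^mA)\cong\HH_0(P/\rad^mP),
\]
and this space has the stated dimension. The dimension determines $m$, and $\HH_0$ is a derived invariant.

(ii) Suppose that $\theta$ is a symmetrizing form on $A$. Its restriction to the ideal $\rad^{\ell-1}A=P_{\ell-1}$ is non-zero. This restriction vanishes on $[P,P]_{\ell-1}$, as one sees by lifting homogeneous elements of complementary degrees. So $\ell-1\in N(\Delta)$, and $\theta$ induces an isomorphism $\HH_0(P)_{\ell-1}\to K$. Proposition~\ref{prop:comm} with $k=\ell-1$ now gives an element of $[A,A]$ on which $\theta$ is non-zero, a contradiction.
\end{proof}

Let us explain how the classification in \cite{B1} sits inside Theorem~\ref{thm1}. We assume $\ell\geq4$, which excludes only $\bA_1$, $\bA_2$, $\bA_3$ and $\bL_1$. Let $A$ be self-injective with $A/\soc A\cong P/\soc P$. Then $\dim A=\dim P$. Every indecomposable projective $A$-module has Loewy length $\ell$ and a simple socle, so $\soc A=\rad^{\ell-1}A\subseteq\rad^3A$. Since $P$ is quadratic, it maps onto $\gr A$. Hence $A$ is a filtered deformation of level at least $\ell-1$. The converse follows from Lemma~\ref{lem:Ag}(ii). Finally, $\ell-1\in N(\Delta)$ exactly when $p=2$ and $\Delta$ is $\bD_{2k}$, $\bE_7$, $\bE_8$ or $\bL_n$, and then $P^{(\ell-1)}(\Delta)=P^*(\Delta)$.

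We end with the homological consequences. Let $\Omega$ denote the syzygy operator and $\nu$ the Nakayama functor.

\begin{cor}\label{cor:hom}
Let $\Delta\neq\bA_1$ be a Dynkin graph, and let $A$ be a filtered deformation of $P(\Delta)$. Then $A$ is a periodic algebra of period dividing $6$, and $\Omega^3X\cong\nu^{-1}X$ for every simple $A$-module $X$. The algebra $A$ is isomorphic to some $P^f(\Delta)$ unless it is isomorphic to one of the following, none of which is of that form:
\begin{align*}
 p=2:\quad&P^{(4)}(\bE_6),\ P^{(4)}(\bE_7),\ P^{(8)}(\bE_7),\\
 &P^{(4)}(\bE_8),\ P^{(8)}(\bE_8),\ P^{(16)}(\bE_8);\\
 p=3:\quad&P^{(6)}(\bE_6),\ P^{(6)}(\bE_7),\ P^{(6)}(\bE_8),\ P^{(18)}(\bE_8);\\
 p=5:\quad&P^{(10)}(\bE_8).
\end{align*}
\end{cor}

\begin{proof}
By Theorem~\ref{thm2}, $A$ is the stable Auslander algebra of a hypersurface of finite Cohen--Macaulay type. A non-simple algebra of this kind is periodic of period dividing $6$ (\cite{Bu}; see also \cite{Du}). The sequence \eqref{eq:four} gives $\Omega^3K_v\cong\soc(e_vA)\cong\nu^{-1}K_v$. The list is obtained by comparing Theorems \ref{thm1} and \ref{thm3}.
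\end{proof}

In \cite{BES1} the self-injective algebras with $\Omega^3X\cong\nu^{-1}X$ for all non-projective simple modules $X$ are identified with the algebras $P^f(\Delta)$, and this is recalled in \cite{B1}. The corollary shows that this statement fails in types $\bE_6$, $\bE_7$ and $\bE_8$ in the characteristics listed.

\end{document}
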